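# A short proof that convex approximation implies the parametric Oka principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forstnerič proved in 2009 that the convex approximation property (CAP) implies the parametric Oka principle. Earlier work had reduced the problem to showing that CAP implies its parametric version. We prove this implication directly, without sprays, Cartan pairs, the homotopy Runge theorem or any form of the Oka principle. The nonconvex set on which one has to approximate is factored through a convex set with one more real variable, and CAP is applied to that set.

## 1. Statement and background

A complex manifold $Y$ has **CAP** if every holomorphic map to $Y$ from a neighbourhood of a compact convex set $K\subset\mathbb C^n$, for any $n$, is a uniform limit on $K$ of entire maps $\mathbb C^n\to Y$. Remark 6 covers the formally weaker definition that is also in use.

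A holomorphic submersion $Z\to X$ of reduced complex spaces is a *stratified holomorphic fibre bundle* if there are closed subvarieties $X=X_0\supset\dots\supset X_l=\emptyset$, with smooth differences, such that $Z$ is a holomorphic fibre bundle over each component of each $X_k\setminus X_{k+1}$. We write $f_p=f(p,\cdot)$.

**Theorem 1** (Forstnerič [F09]). *Let $Z\to X$ be a stratified holomorphic fibre bundle over a reduced Stein space, all of whose fibres have CAP. Let $K\subset X$ be compact and $\mathcal O(X)$-convex, let $X'\subset X$ be a closed subvariety, and let $P_0\subset P\subset\mathbb R^m$ be compact. Let $f\colon P\times X\to Z$ be continuous and suppose that*

- *(a) every $f_p$ is a section, holomorphic on a neighbourhood of $K$ independent of $p$, and $f_p|_{X'}$ is holomorphic;*
- *(b) $f_p$ is holomorphic on $X$ for $p\in P_0$.*

*Then there is a homotopy $f^t$, $t\in[0,1]$, of maps satisfying (a) and (b), with $f^0=f$, such that*

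- *(i) every $f^1_p$ is holomorphic on $X$;*
- *(ii) all $f^t$ are as close to $f$ as desired on $P\times K$;*
- *(iii) $f^t=f$ on $(P_0\times X)\cup(P\times X')$.*

*If the $f_p$ are holomorphic on a neighbourhood of $X'$, the homotopy can be chosen fixed to any given finite order along $X'$. In particular, the inclusion of the space of holomorphic sections into the space of continuous sections is a weak homotopy equivalence.*

### The problem solved in 2009

Say that $Y$ has **PCAP** for $(P,P_0)$ if the following holds. Let $\emptyset\ne K\subset L\subset\mathbb C^n$ be compact convex sets with open neighbourhoods $U_K\subset U_L$. Let $f\colon P\times U_L\to Y$ be continuous, with $f_p$ holomorphic on $U_K$ for all $p$ and on $U_L$ for $p\in P_0$. Then $f$ is a uniform limit on $P\times K$ of continuous maps $\tilde f\colon P\times U\to Y$, where $U\supset L$ is open, such that every $\tilde f_p$ is holomorphic and $\tilde f=f$ on $P_0\times L$.

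Like [F09], we start from the following earlier theorem, which we quote and do not claim to simplify.

**Theorem R** ([F10a, Theorem 6.5]). *Let $Z\to X$ be a stratified holomorphic fibre bundle over a reduced Stein space whose fibres have PCAP for $(P,P_0)$. Then, for this pair, the homotopy described in Theorem 1 exists, including the version with jet interpolation.*

Theorem R assumes a parametric approximation property, and it left Gromov's question [G, 3.4.(D)] open. In January 2009, Forstnerič recorded the equivalence of PCAP with the parametric Oka property as known, and called the passage from the nonparametric to the parametric property "a main remaining open problem" [F10b, Theorem 3.3 and Remark 1.4]. That passage is the following theorem. The whole proof in [F09] is devoted to it, and we prove it in full.

**Theorem 2.** *CAP implies PCAP for all compact sets $P_0\subset P\subset\mathbb R^m$.*

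### Previous proofs

- Forstnerič [F09] covers the graph of a homotopy by Stein domains, using Forstnerič–Wold [FW]. He builds local sprays over these domains and makes them global by the nonparametric Oka principle with jet interpolation. He then runs the induction of Gromov's homotopy Runge theorem.
- Kusakabe [K] derives dominating sprays from CAP and glues sprays over Cartan pairs in a double induction. His theorem is more general than Theorem 1, since it covers other submersions and all compact Hausdorff parameter spaces.
- A related approximation theorem for families is [F24, Lemma 6.3]. It rests on Poletsky's Stein neighbourhood theorem [P] and, again, on the Oka principle.

### What is new

Our proof of Theorem 2 uses only the definition of CAP and classical facts. The new step is the convex factorization in Proposition 5, which replaces the sprays, the homotopy Runge induction and the appeal to the nonparametric Oka principle. We also give a short proof of the Stein neighbourhood statement we need, so [FW] and [P] are not used.

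Several ingredients have precedents. Treating the parameter as a complex variable was suggested in [F06, §5] for simple parameter spaces. Dilations of the source occur in [F09], where they produce the initial homotopy. Lemma 3 is a variant of [FW, Corollary 2.2], and its first step adapts an argument given there. Successive patching in the parameter is used in [FP].

### Classical facts used

Besides the theorems of Weierstrass and Oka–Weil and Cartan's Theorem B, we use the following.

- **(C1)** A Stein submanifold of a complex manifold has a Stein open neighbourhood [S].
- **(C2)** Let $E,E'$ be disjoint compact sets in a Stein manifold $V$, with $E$ being $\mathcal O(V)$-convex. Then some smooth strictly plurisubharmonic function on $V$ is negative on $E$ and positive on $E'$ [H, Theorem 5.1.6].
- **(C3)** A manifold with a smooth strictly plurisubharmonic exhaustion is Stein. It embeds as a closed submanifold of some $\mathbb C^N$ [H, §§5.2–5.3], and the image is a holomorphic retract of an open neighbourhood [DG].
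- **(C4)** A continuous map from a closed subset of $\mathbb R^m$ to a ball in a Banach space extends continuously to $\mathbb R^m$, with values in that ball [D].

## 2. Linearizing a family

In this section $Y$ is any complex manifold, with a distance $d$ inducing its topology. For a set $T\subset\mathbb R^m\times M$, let $T_p\subset M$ be its fibre over $p$, and let $T|_Q$ be its part over $Q\subset\mathbb R^m$. We often use the following observation.

> $(*)$ If $T$ is compact and $T_a$ lies in an open set, then so does $T_p$ for all $p$ near $a$.

Let $S\subset\mathbb R^m\times\mathbb C^n\subset\mathbb C^{m+n}$ be compact, with convex, possibly empty, fibres. A **family** on $S$ is a continuous map $f\colon S\to Y$ such that each $f_p$ extends holomorphically to a neighbourhood of $S_p$.

**Lemma 3.** *The graph $\Sigma$ of a family $f$ has a Stein open neighbourhood $\Theta$ in $\mathbb C^m\times\mathbb C^n\times Y$.*

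*Proof.* Put $M=\mathbb C^n\times Y$, so that $\Sigma\subset\mathbb R^m\times M$.

*Step 1: one fibre.* Suppose $S_p\neq\emptyset$, and let $\Gamma$ be the graph of $f_p$ over a convex open set $U\supset S_p$. By (C1) applied to $\Gamma$, the fibre $\Sigma_p$ lies in a Stein open subset of $M$.

Moreover, $\Sigma_p$ is $\mathcal O(V)$-convex in *every* Stein open set $V\subset M$ containing it. Indeed, its hull $H$ lies over the convex set $S_p$, hence in the Stein manifold $V'=V\cap(U\times Y)$. A point $x\in H\setminus\Sigma_p$ would lie outside $\Gamma$. Theorem B would then give $\varphi\in\mathcal O(V')$ with $\varphi(x)=1$ and $\varphi=0$ on $\Gamma\cap V'$. By Oka–Weil, $\varphi$ is a uniform limit on $H$ of functions in $\mathcal O(V)$, which contradicts $x\in H$.

*Step 2: a fibrewise plurisubharmonic function.* By Step 1 and $(*)$, there are finitely many closed balls $B_j\subset\mathbb R^m$, whose interiors cover the projection of $\Sigma$, and Stein open sets $V_j\subset M$ with $\Sigma_p\subset V_j$ for $p\in B_j$. Choose a compact neighbourhood $D$ of $\Sigma$ in $\mathbb R^m\times M$ that lies over $\bigcup B_j$ and misses the closed sets $B_j\times(M\setminus V_j)$. Then each fibre of $D$ lies in some $V_j$.

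For $a$ in the projection of $D$, Step 1 and (C2) give a smooth strictly plurisubharmonic function $u_a$ near $D_a$ that is negative on $\Sigma_a$ and positive on $(\partial D)_a$. If $\Sigma_a=\emptyset$, take any positive one. By $(*)$, the same function serves for all $p$ near $a$. A smooth partition of unity in $p$ therefore gives a finite sum
$$u(p,x)=\sum_k\chi_k(p)\,u_{a_k}(x)$$
that is smooth near $D$, negative on $\Sigma$, positive on $\partial D$, and strictly plurisubharmonic in $x$ at every point of $D$.

*Step 3: the imaginary directions.* For $(p,x)\in D$ and $q\in\mathbb R^m$, put
$$v(p+iq,x)=u(p,x)+b|q|^2.$$
Fix a Hermitian metric on $M$. By compactness of $D$, the Levi form of $v$ on $(\xi,\eta)\in\mathbb C^m\times T_xM$ is at least
$$c|\eta|^2-c'|\xi||\eta|+(b/2-c')|\xi|^2,$$
with $c,c'>0$ independent of $b$ and of the point. Fix $b>0$ so large that this form is positive definite.

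The set $\Theta=\{v<0\}$ contains $\Sigma$, and it is open in $\mathbb C^m\times M$ because $v>0$ over $\partial D$. The sets $\{v\le-s\}$, $s>0$, are compact. Hence $-1/v$ is a strictly plurisubharmonic exhaustion of $\Theta$. ∎

By (C3), there are a holomorphic embedding $\iota\colon\Theta\to\mathbb C^N$, an open set $\Omega\supset\iota(\Theta)$, and a holomorphic map $\rho\colon\Omega\to Y$ with $\rho(\iota(p,z,y))=y$. Every family $g$ with graph in $\Theta$ thus lifts to a $\mathbb C^N$-valued family:
$$\hat g(p,z)=\iota(p,z,g(p,z)),\qquad \rho\circ\hat g=g.$$

**Lemma 4.** *Let $f$ be a family on $S$.*

*(a) The lift $\hat f$ is a uniform limit on $S$ of holomorphic polynomial maps $w(p,z)$. Hence $f$ is a uniform limit on $S$ of maps $\rho\circ w$ holomorphic near $S$ in $\mathbb C^{m+n}$.*

*(b) For each $\varepsilon>0$ there is $\delta>0$ with the following property. Let $Q\subset\mathbb R^m$ and $E\subset\operatorname{int}Q$ be compact, and let $g$ be a family on $S|_Q$ with $d(f,g)<\delta$ there. Then there is a family $h$ on $S$ with $d(f,h)<\varepsilon$, such that $h=g$ over $E$ and $h=f$ over $\mathbb R^m\setminus Q$.*

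*Proof.* (a) Fix $\eta>0$. For each $a$ in the projection of $S$, Oka–Weil gives a polynomial map $w_a(z)$ with $|w_a-\hat f_a|<\eta$ on the convex set $S_a$. By compactness, $|w_a-\hat f_p|<\eta$ on $S_p$ for $p$ near $a$. A partition of unity gives a finite sum $\sum\chi_k(p)w_{a_k}(z)$ within $\eta$ of $\hat f$ on $S$. Now approximate the $\chi_k$ by polynomials.

(b) Take a continuous $\chi\colon\mathbb R^m\to[0,1]$, equal to $1$ on $E$ and supported in $\operatorname{int}Q$. Put
$$h=\rho\circ\big((1-\chi)\hat f+\chi\hat g\big)$$
over $Q$, and $h=f$ elsewhere. For small $\delta$, the graph of $g$ lies in $\Theta$ and $\hat g$ is uniformly close to $\hat f$. Since $\hat f(S)$ is compact in $\Omega$, the map $h$ is then well defined and has the stated properties. ∎

## 3. One application of CAP

**Proposition 5.** *Let $Y$ have CAP. Let $Q\subset\mathbb R^m$ be a closed cube, $A\subset Q$ a compact set, and $\emptyset\ne K\subset L\subset\mathbb C^n$ compact convex sets. Then every family $f$ on*
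$$S=(Q\times K)\cup(A\times L)$$
*is a uniform limit on $S$ of families on $Q\times L$.*

*Proof.* Translate so that $0\in K$. By Lemma 4(a), we may assume that $f$ is holomorphic on an open set $O\subset\mathbb C^{m+n}$ containing $S$. Fix $R>\max_{z\in L}\operatorname{dist}(z,K)$ and put
$$C=\{(p,t,z)\in Q\times[0,R]\times L:\ \operatorname{dist}(z,K)\le t\}.$$
This is a compact **convex** subset of $\mathbb C^{m+1+n}$. Its slice over $(p,t)$ is a convex set $K_t\ni0$, with $K_0=K$ and $K_R=L$. We factor the inclusion $S\hookrightarrow O$ through $C$.

The set $\{p\in Q:\{p\}\times L\subset O\}$ is open in $Q$ and contains $A$. Choose a continuous $\tau\colon Q\to[0,R]$ that equals $R$ on $A$ and vanishes outside this set. Then $\{p\}\times K_{\tau(p)}\subset O$ for all $p\in Q$. In other words, the graph of $\tau$ misses
$$T=\{(p,t)\in Q\times[0,R]:\ \{p\}\times K_t\not\subset O\}.$$
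The set $T$ is compact, being the projection of a closed subset of $C$. Choose a continuous $\lambda\colon Q\times[0,R]\to[0,1]$ that equals $1$ on the graph of $\tau$ and $0$ on $T$. Define
$$\alpha(p,z)=(p,\tau(p),z),\qquad \beta(p,t,z)=(p,\lambda(p,t)z).$$
Then
$$\alpha(S)\subset C,\qquad \beta\circ\alpha=\mathrm{id},\qquad \beta(C)\subset O.$$
The first two statements are immediate. For the third, let $(p,t,z)\in C$. If $(p,t)\in T$, then $\beta(p,t,z)=(p,0)\in S$. Otherwise $\beta(p,t,z)\in\{p\}\times K_t\subset O$.

Approximating $\lambda$ uniformly on $Q\times[0,R]$ by polynomials shows that $f\circ\beta$ is a uniform limit on $C$ of maps holomorphic near $C$. By CAP, there is therefore an entire map $G\colon\mathbb C^{m+1+n}\to Y$ as close to $f\circ\beta$ on $C$ as we wish. The map
$$g(p,z)=G(p,\tau(p),z)$$
is a family on $Q\times L$. On $S$ it is equally close to $f\circ\beta\circ\alpha=f$. ∎

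## 4. Proofs of the theorems

*Proof of Theorem 2.* Let $K,L,f$ be as in the definition of PCAP, and let $\varepsilon>0$. Choose compact convex sets $L_1,L_2$ with
$$L\subset\operatorname{int}L_1,\qquad L_1\subset\operatorname{int}L_2,\qquad L_2\subset U_L.$$

*Step 1: thickening the parameter sets.* Regard $f$ as a family on $S=(P\times K)\cup(P_0\times L_2)$, and take $\hat f$ and $\rho$ as in Section 2. Given $\eta>0$, Lemma 4(a) provides a polynomial map $w$ with $|\hat f-w|<\eta$ on $S$.

Consider the Banach space of continuous maps $L_2\to\mathbb C^N$ that are holomorphic in $\operatorname{int}L_2$. The map $p\mapsto\hat f_p-w_p$ sends $P_0$ continuously into its ball of radius $\eta$ about $0$. Extend this map by (C4) to $p\mapsto e(p,\cdot)$, $p\in\mathbb R^m$, taking $e=0$ if $P_0=\emptyset$. Then $w+e$ is within $2\eta$ of $\hat f$ on $S$ and equals $\hat f$ on $P_0\times L_2$.

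For small $\eta$, the map $h^0=\rho\circ(w+e)$ is thus defined on a neighbourhood of $S$ in $\mathbb R^m\times L_2$, is within $\varepsilon/2$ of $f$ on $P\times K$, and equals $f$ on $P_0\times L_2$. In particular, $h^0$ is a family on
$$S^0=(P'\times K)\cup(A_0\times L_1)$$
for some compact neighbourhoods $P'$ of $P$ and $A_0\subset P'$ of $P_0$ in $\mathbb R^m$.

*Step 2: one cube at a time.* The compact set $P\setminus\operatorname{int}A_0$ lies in the open set $(\operatorname{int}P')\setminus P_0$. Cover it by compact sets $E_1,\dots,E_r$, each contained in the interior of a closed cube $Q_j\subset P'\setminus P_0$. Put
$$A_j=A_0\cup E_1\cup\dots\cup E_j,\qquad S^j=(P'\times K)\cup(A_j\times L_1).$$

Suppose that a family $h^{j-1}$ on $S^{j-1}$ has been constructed. Proposition 5 gives a family $g$ on $Q_j\times L_1$ that is as close to $h^{j-1}$ as we wish on
$$S^{j-1}|_{Q_j}=(Q_j\times K)\cup\big((A_{j-1}\cap Q_j)\times L_1\big).$$
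Lemma 4(b), applied to $h^{j-1}$, then gives a family $h^j$ on $S^{j-1}$ that is within $2^{-j-1}\varepsilon$ of $h^{j-1}$, equals $g$ over $E_j$, and equals $h^{j-1}$ over $\mathbb R^m\setminus Q_j$. Extend $h^j$ by $g$ on $E_j\times L_1$. The two definitions agree on the intersection of these closed sets, so $h^j$ is a family on $S^j$.

Since $P\subset A_r$, the last family $h^r$ is continuous on $P\times L_1$ and holomorphic in $z\in\operatorname{int}L_1\supset L$. It is within $\varepsilon$ of $f$ on $P\times K$. No $Q_j$ meets $P_0$, so $h^r=h^0=f$ on $P_0\times L_1$. ∎

*Proof of Theorem 1.* By Theorem 2, all fibres have PCAP for $(P,P_0)$. Theorem R gives the required homotopy, including jet interpolation.

For the last assertion, take $K=X'=\emptyset$, and let $(P,P_0)$ be a closed ball of dimension $k\ge0$ and its boundary. Every map of the ball into the continuous sections that sends the boundary to holomorphic sections can then be deformed, relative to the boundary, into the holomorphic sections. This is the standard criterion for a weak homotopy equivalence. ∎

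**Remark 6.** CAP is sometimes required only for *special convex pairs*, as in [F09, Definition 2.1]. Such a pair consists of a rectangular box and the part of it below the graph of a continuous concave function, the graph lying strictly between the bottom and top faces. The approximating maps need only be holomorphic near the box. Theorem R also needs PCAP only for special pairs.

Our proof works with this definition too. Here $L$ is a box, and we choose $L_1$ to be a box. In Proposition 5, use $\zeta=-it$ as the last complex coordinate. Then $C$ is given by
$$p\in Q,\quad z\in L,\quad \operatorname{Re}\zeta=0,\quad -R\le\operatorname{Im}\zeta\le-\operatorname{dist}(z,K).$$
Once $\lambda$ has been replaced by a polynomial, thicken $C$ slightly in the directions $\operatorname{Im}p$ and $\operatorname{Re}\zeta$, staying in the domain of $f\circ\beta$. Up to translation, the thickened set and the corresponding box with $|\operatorname{Im}\zeta|\le R$ form a special convex pair. A map $G$ holomorphic near that box suffices to define $g$.

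## References

Theorem numbers refer to the arXiv versions where these are listed.

[D] J. Dugundji, *An extension of Tietze's theorem*, Pacific J. Math. 1 (1951), 353–367.

[DG] F. Docquier and H. Grauert, *Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten*, Math. Ann. 140 (1960), 94–123.

[F06] F. Forstnerič, *Runge approximation on convex sets implies the Oka property*, Ann. of Math. 163 (2006), 689–707; arXiv:math/0402278.

[F09] F. Forstnerič, *Oka manifolds*, C. R. Math. Acad. Sci. Paris 347 (2009), 1017–1020; arXiv:0906.2421.

[F10a] F. Forstnerič, *The Oka principle for sections of stratified fiber bundles*, Pure Appl. Math. Q. 6 (2010), 843–874; arXiv:0705.0591.

[F10b] F. Forstnerič, *Invariance of the parametric Oka property*, in Complex Analysis, Trends Math., Birkhäuser, 2010; arXiv:0901.4373.

[F24] F. Forstnerič, *Runge and Mergelyan theorems on families of open Riemann surfaces*, arXiv:2412.04608.

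[FP] F. Forstnerič and J. Prezelj, *Oka's principle for holomorphic fiber bundles with sprays*, Math. Ann. 317 (2000), 117–154.

[FW] F. Forstnerič and E. F. Wold, *Fibrations and Stein neighborhoods*, Proc. Amer. Math. Soc. 138 (2010), 2037–2042; arXiv:0906.2424.

[G] M. Gromov, *Oka's principle for holomorphic sections of elliptic bundles*, J. Amer. Math. Soc. 2 (1989), 851–897.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[K] Y. Kusakabe, *Elliptic characterization and unification of Oka maps*, Math. Z. 298 (2021), 1735–1750; arXiv:2003.03757.

[P] E. A. Poletsky, *Stein neighborhoods of graphs of holomorphic mappings*, J. Reine Angew. Math. 684 (2013), 187–198; arXiv:1107.5034.

[S] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976), 89–100.
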